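\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\1}{\mathbf{1}}

\begin{document}

\title{Brownian Time Changes without External Randomization}
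\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study when a process can be embedded in Brownian motion by stopping times of the Brownian filtration. Our first result characterizes, in every dimension, the independent time changes that can be replicated exactly by such stopping times, in the sense that the joint law of the clock and the time-changed process is preserved. It shows that Bochner subordination with an infinite L\'evy measure requires no external randomness. In particular, an isotropic stable process in $\R^d$ arises from a stable subordinator that is an adapted functional of the Brownian path. In dimension at least two, we determine all subordinated Brownian motions that admit a non-randomized embedding. A second part extends the density theorem of Beiglb\"ock, Nutz and Stebegg from distributions to processes: for every real L\'evy process, non-randomized embeddings are weakly dense among those that use an initial randomization. We apply this to embed every symmetric L\'evy process with a unimodal L\'evy measure.
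\end{abstract}

\section{Introduction}\label{se:intro}

A solution of the Skorokhod embedding problem for a law $\nu$ is a stopping time $\tau$ of a Brownian motion $B$ with $B_\tau\sim\nu$; see \cite{Obloj} for a survey. The stopping time may or may not use randomness other than $B$. In the language of \cite{BCH}, the two possibilities correspond to Kantorovich couplings and Monge maps. Beiglb\"ock, Nutz and Stebegg \cite{BNS} proved that little is lost by giving up the randomization: non-randomized embeddings of $\nu$ are weakly dense among randomized ones, in analogy with \cite{Ambrosio,Pratelli}. Their proof draws the required randomness from an initial piece of the Brownian path.

The problem for processes asks for an increasing family $T=(T_t)_{t\ge0}$ of stopping times such that $B_T=(B_{T_t})_{t\ge0}$ has a prescribed law. Monroe solved it for martingales \cite{Monroe72} and semimartingales \cite{Monroe78}, and Falkner \cite{Falkner} treated Brownian motion in $\R^d$. These results allow a filtration larger than the Brownian one, as do the compactness theorem of \cite{BaxterChacon} and the weak formulation of optimal embeddings in \cite{KTT}. The argument of \cite{BNS} does not remove the enlargement. There is typically no initial interval on which randomness could be collected, because the time change has to take decisions at arbitrarily small times. Approximation results for causal couplings such as \cite{BeiglbockLacker} do not apply either, as they do not keep the law of $B_T$ fixed.

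Vidmar and Warren \cite{VW} recently took up the question of when the extra randomness can be avoided, with a focus on L\'evy processes. They consider time changes that regenerate relative to the ambient filtration. They give non-randomized examples for one-sided stable processes, and prove that no non-randomized regenerative time change embeds a L\'evy process with a Brownian component, apart from multiples of Brownian motion. The prototype of this obstruction is sticky Brownian motion \cite{Warren}. In the present paper we do not require regeneration, and the picture turns out to be quite different.

The first part concerns the most familiar randomized time change: a clock $S$ that is \emph{independent} of a Brownian motion $W$, as in Bochner subordination \cite[Section~30]{Sato}. We ask for stopping times $T_t$ of the Brownian filtration such that $(T,B_T)$ has exactly the law of $(S,W_S)$. Thus $T$ should be a function of $B$, and yet look independent of $B$ to anyone who observes the clock and the time-changed process. Theorem~\ref{th:independent} gives a necessary and sufficient condition, valid for arbitrary clocks and in all dimensions: the clock must be deterministic until the instant when gaps begin to appear in its range, and have a trivial germ at that instant. A subordinator satisfies this if and only if its L\'evy measure is zero or infinite. For $d\ge2$, the same condition is necessary even if only the law of $W_S$ is prescribed (Corollary~\ref{co:subordinator}). This answers the general question of \cite{VW} for subordinated Brownian motions in $\R^d$. The positive case includes the isotropic stable processes, as well as processes with a Brownian component.

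The idea is to store the future of the clock in the Brownian bridges over its own gaps, which the observer never sees. At first this is circular: to read the randomness one must locate a gap, the location depends on randomness stored in an earlier gap, and there is no first gap. We break the circle by using a checksum. If a time interval is cut into many cells, the sum modulo one of uniform statistics of all the bridges can be computed without knowing where the gaps are. It is nevertheless independent of the observations as soon as \emph{one} cell lies in a gap. This is the principle of additive secret sharing \cite{KGH}; extraction of hidden randomness in a related spirit is used for Poisson processes in \cite{GGP}. To feed the checksums into the clock we use a weak form of Vershik's lacunary isomorphism theorem \cite{Vershik,EmerySchachermayer}, for which we include a proof.

The second part treats arbitrary L\'evy processes on the line. Theorem~\ref{th:dense} is a counterpart of the density theorem of \cite{BNS}: any embedding that uses an independent random variable drawn at time zero is a weak limit of non-randomized embeddings of the \emph{same} process. The proof combines the initial-segment idea of \cite{BNS} with a Baire category argument, of the kind used in ergodic theory since \cite{BurtonRothstein}. As a result, an initial randomization comes for free when one searches for a non-randomized embedding. In Theorem~\ref{th:symmetric} we exploit this to embed all symmetric L\'evy processes with a unimodal L\'evy measure, by composing hitting times of the Brownian range.

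We do not decide whether \emph{every} real L\'evy process has a non-randomized embedding. Theorem~\ref{th:dense} reduces that question to embeddings with an initial randomization, but our construction of the latter needs symmetry and some regularity of the L\'evy measure. Nor do we address the question of \cite{VW} about regenerative embeddings of processes without a Brownian component.

The paper is organized as follows. Section~\ref{se:problem} sets up the problem and states the results. Independent clocks are treated in Section~\ref{se:independent}, the density theorem is proved in Section~\ref{se:approximation}, and Section~\ref{se:symmetric} contains the application to symmetric processes. Section~\ref{se:counterex} collects examples that delimit the results.

\section{The Embedding Problem for Processes}\label{se:problem}

Let $C$ be the space of continuous paths $\omega:\R_+\to\R^d$ with $\omega_0=0$, equipped with locally uniform convergence, and let $\theta_s\omega=\omega_{s+\cdot}-\omega_s$. Throughout, $B$ is a standard Brownian motion in $\R^d$ on a complete probability space, and $\F=(\cF_s)_{s\ge0}$ is the usual augmentation of its natural filtration.

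A \emph{clock} is a nondecreasing, right-continuous function $a:\R_+\to\R_+$. We equip the set $\A$ of clocks with the topology of convergence at all continuity points $t>0$ of the limit. This is the vague topology of the associated Stieltjes measures. Hence $\A$ is Polish, and its Borel $\sigma$-field is generated by the evaluations. The truncated clock $t\mapsto a_t\wedge s$ is denoted $a\wedge s$.

\begin{definition}\label{de:timeChange}
A random clock $T$ is a \emph{time change} if all $T_t$ are stopping times of a filtration $\G=(\cG_s)$ that satisfies the usual conditions and in which $B$ is a Brownian motion. The time change is
\begin{enumerate}
\item[(i)] \emph{natural} if one can take $\G=\F$;
\item[(ii)] \emph{mixed} if one can take for $\G$ the usual augmentation of $(\cF_s\vee\sigma(U))_{s\ge0}$, where $U$ is uniform on $[0,1]$ and independent of $B$.
\end{enumerate}
It is an \emph{embedding} of a c\`adl\`ag process $X$ if $T_0=0$ and $B_T$ has the law of $X$.
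\end{definition}

Natural time changes are the non-randomized ones. Since $\F$ is right-continuous, a random clock $T$ is a natural time change if and only if $T\wedge s$ is $\cF_s$-measurable for all $s$. For any time change,
\begin{equation}\label{eq:causal}
  \theta_sB\ \text{ is independent of }\ (B_{\cdot\wedge s},\,T\wedge s),\qquad s\ge0.
\end{equation}
We shall use the following elementary fact twice.

\begin{lemma}\label{le:drop}
Let $Z,\xi,\zeta$ be random elements of Polish spaces. If $Z$ is a.s.\ a function of $(\xi,\zeta)$ and $(Z,\xi)$ is independent of $\zeta$, then $Z$ is a.s.\ a function of $\xi$.
\end{lemma}

\begin{proof}
For bounded Borel $\varphi$ we have $\varphi(Z)=E[\varphi(Z)|\xi,\zeta]=E[\varphi(Z)|\xi]$.
\end{proof}

For a clock $a$, let $R(a)$ be the closure of $\{0\}\cup a(\R_+)$, and let
\[
  \gamma(a)=\inf\big(\R_+\setminus R(a)\big)\in[0,\infty]
\]
be the instant when gaps begin to appear. An open interval $I\subseteq(0,s)$ is disjoint from $R(a)$ if and only if $a_q\notin I$ for all $q\in\Q_+$. This condition is Borel and depends only on $a\wedge s$, and so the same is true of the condition $\gamma(a)\ge s$. Given a random clock $S$, the information it has revealed at Brownian time $s$ is
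\[
  \cH_s(S)=\bigcap_{r>s}\sigma(S\wedge r)\quad\text{for }s<\infty,\qquad \cH_\infty(S)=\sigma(S).
\]
Our first result is the following.

\begin{theorem}\label{th:independent}
Let $d\ge1$, let $S$ be a random clock and let $W$ be a Brownian motion independent of $S$. The following are equivalent:
\begin{enumerate}
\item[(i)] There is a natural time change $T$ such that $(T,B_T)$ has the same law as $(S,W_S)$.
\item[(ii)] $\gamma(S)$ is a.s.\ equal to a constant $c\in[0,\infty]$, and $\cH_c(S)$ is trivial.
\end{enumerate}
If \emph{(ii)} holds and $\eps>0$, then $T$ can be chosen such that an extension of the probability space carries a Brownian motion $\tilde W$ which is independent of $T$ and coincides with $B$ on $[0,c]\cup R(T)\cup[c+\eps,\infty)$.
\end{theorem}

No structure is assumed for $S$; for instance, it need not be Markovian. Subordinators are understood to be finite and to start at zero.

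\begin{corollary}\label{co:subordinator}
Let $S$ be a subordinator with drift $b\ge0$ and L\'evy measure $\Pi$, independent of $W$.
\begin{enumerate}
\item[(i)] A natural time change $T$ such that $(T,B_T)$ has the law of $(S,W_S)$ exists if and only if $\Pi(0,\infty)\in\{0,\infty\}$.
\item[(ii)] Let $d\ge2$. Then $W_S$ has a natural embedding if and only if $\Pi(0,\infty)\in\{0,\infty\}$.
\end{enumerate}
\end{corollary}

Thus, for $\alpha\in(0,2)$, the isotropic $\alpha$-stable process in $\R^d$ is embedded by an $\alpha/2$-stable subordinator consisting of $\F$-stopping times. Since the joint law is preserved, one can also add a drift to $B$. For example, the variance gamma and normal inverse Gaussian processes are natural time changes of Brownian motions with drift. If $E[S_t]<\infty$, then $E[T_t]<\infty$, so that $B_{\cdot\wedge T_t}$ is uniformly integrable, as required in \cite{BNS,Monroe72}.

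In the next statement, a time change is identified with the law of $(B,T)$ on $C\times\A$.

\begin{theorem}\label{th:dense}
Let $d=1$ and let $X$ be any L\'evy process. The natural embeddings of $X$ are weakly dense in the set of mixed embeddings of $X$. In particular, $X$ has a natural embedding if and only if it has a mixed one.
\end{theorem}

It follows that for a bounded, lower semicontinuous reward $G$ on $C\times\A$, the supremum of $E[G(B,T)]$ is the same over both classes of embeddings. Our last result illustrates the use of Theorem~\ref{th:dense} for existence.

\begin{theorem}\label{th:symmetric}
Let $d=1$. Let $Y$ be a symmetric L\'evy process with Gaussian coefficient $b\ge0$ and L\'evy measure $f(|x|)\1_{\{|x|<x_0\}}\,dx$, where $0<x_0<\infty$ and $f(x)/x$ is nonincreasing on $(0,x_0)$. Then the sum of $Y$ and any independent compound Poisson process has a natural embedding.
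\end{theorem}

This covers every symmetric L\'evy process whose L\'evy measure has a nonincreasing density on some interval $(0,x_0)$, and in particular every symmetric self-decomposable one.

\section{Independent Clocks}\label{se:independent}

We start with the simpler half of Theorem~\ref{th:independent}. Until the first gap appears, the observer sees the whole Brownian path, and there is no place to hide any randomness.

\begin{proof}[Proof of Theorem~\ref{th:independent}, Necessity]
Let $T$ be as in (i) and let $s>0$. If $\gamma(a)\ge s$, the set $\{0\}\cup\{a_q:q\in\Q_+\}$ is dense in $[0,s]$. On this event, $\omega_{\cdot\wedge s}$ is therefore a Borel function of $(a,\omega\circ a)$. It follows from (i) that
\begin{equation}\label{eq:visible}
  E\big[\psi(T)\1_{\{\gamma(T)\ge s\}}\varphi(B_{\cdot\wedge s})\big]
  =E\big[\psi(T)\1_{\{\gamma(T)\ge s\}}\big]\,E\big[\varphi(B_{\cdot\wedge s})\big]
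\end{equation}
for all bounded Borel $\varphi,\psi$. Taking $\psi=1$, we see that $\{\gamma(T)\ge s\}$ is independent of $\cF_s$. This event also belongs to $\cF_s$ because $T$ is natural, so it is trivial. As $s$ was arbitrary, $\gamma(T)$ is a.s.\ equal to a constant $c$.

Now \eqref{eq:visible} shows that $T$ is independent of $\cF_c$; for $c=0$ this holds because $\cF_0$ is trivial. On the other hand, $\cH_c(T)\subseteq\sigma(T)\cap\cF_c$ by the right-continuity of $\F$. Thus $\cH_c(T)$ is trivial. As $S$ and $T$ have the same law, (ii) follows.
\end{proof}

\subsection{Construction of the Natural Time Change}

If (ii) holds with $c=\infty$, then $S$ is deterministic and we may take $T=S$ and $\tilde W=B$. From now on we assume that (ii) holds with $c<\infty$, and we fix $\eps>0$.

The following result generates $S$ from independent innovations $V_n$. Larger indices correspond to earlier times. Given times $s_1>s_2>\cdots$ and integers $k_n$, we cut $(s_{n+1},s_n)$ into $k_n$ open intervals of equal length and call them the \emph{cells of block $n$}.

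\begin{proposition}\label{pr:innovations}
There exist times $c+\eps>s_1>s_2>\cdots$ decreasing to $c$, integers $k_n\ge1$ and Borel maps $\Phi_n:[0,1]^\N\to\A$, $n\ge0$, with the following properties. If $V=(V_1,V_2,\dots)$ is a sequence of independent uniform random variables, then
\begin{enumerate}
\item[(a)] $\Phi_0(V)$ has the law of $S$;
\item[(b)] $\Phi_0(V)\wedge s_n=\Phi_n(V_{n+1},V_{n+2},\dots)$ a.s.\ for all $n\ge1$;
\item[(c)] with probability at least $1-2^{-n}$, some cell of block $n$ is disjoint from $R(\Phi_0(V))$.
\end{enumerate}
\end{proposition}

We postpone the proof and first use the proposition to finish the theorem.

For a cell $I$, let $\beta_I$ be the bridge of $B$ over $I$, that is, the difference on $I$ between $B$ and its linear interpolation. Let $\xi$ be the path obtained from $B$ by linear interpolation over every cell. Then $\xi$ and the bridges $\beta_I$ are all independent, and together they determine $B$.

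Consider the compact group $K=(\R/\mathbb{Z})^\N$, identified with $[0,1)^\N$. Under its Haar measure, the coordinates are independent and uniform. The law of $\beta_I$ is atomless, so there is a Borel map $u_I$ such that $u_I(\beta_I)$ is Haar distributed. The \emph{checksum} of block $n$ is the sum in $K$ over its cells,
\[
  C_n=(C_n^1,C_n^2,\dots)=\sum_{I\text{ in block }n}u_I(\beta_I).
\]
The checksums are independent and Haar distributed, and $C_n$ is $\cF_{s_n}$-measurable. On an extension of the probability space, let $(\beta_I')$ be an independent copy of the family $(\beta_I)$.

\begin{lemma}\label{le:checksum}
Fix a cell $I$ of block $n$. In the vector of bridges of block $n$, replace $\beta_I$ by $\beta_I'$. The resulting vector has the same law as the original one and is independent of $C_n$.
\end{lemma}

\begin{proof}
Conditionally on the new vector, $C_n$ is a fixed translate of $u_I(\beta_I)$ and hence Haar distributed.
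\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:independent}, Sufficiency]
\emph{Step 1: Definition of $T$.} Set $V_n^0=C_n^n$. These variables are independent and uniform. Call the index $n\ge1$ \emph{good} if some cell of block $n$ is disjoint from
\[
  R\big(\Phi_n(V^0_{n+1},V^0_{n+2},\dots)\big),
\]
and in that case let $I_n$ be the first such cell. By (b) and (c), the index $n$ fails to be good with probability at most $2^{-n}$. Let $N$ be the largest index that is not good, with $N=0$ if there is none. The Borel--Cantelli lemma shows that $N<\infty$ a.s. By construction,
\begin{equation}\label{eq:N}
  \{N=m\}\in\sigma(V^0_n:\,n>m),\qquad m\ge0.
\end{equation}
The checksum of block $N$ may be exposed to the observer. We therefore take all remaining innovations from the unused coordinates of the preceding checksum:
\[
  V_n=\begin{cases} C_n^n, & n>N,\\ C_{N+1}^n, & n\le N,\end{cases}
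  \qquad\qquad T=\Phi_0(V).
\]
The variables $C^1_{m+1},\dots,C^m_{m+1}$ are independent, uniform, and independent of $(V^0_n)_{n>m}$. In view of \eqref{eq:N}, we obtain
\[
  P\{V\in\cdot\,,\,N=m\}=P\{V^0\in\cdot\,,\,N=m\},\qquad m\ge0.
\]
Summing over $m$ shows that the $V_n$ are independent and uniform. By (a), $T$ has the law of $S$.

\emph{Step 2: $T$ is natural.} By \eqref{eq:N}, the event $\{N\ge n\}$ and the value of $N$ on that event are determined by $(C_m)_{m>n}$. Hence $V_n$ is a function of $(C_m)_{m\ge n}$ and in particular $\cF_{s_n}$-measurable. It follows that $T$ is $\cF_{s_1}$-measurable and, by (b), that $T\wedge s_n$ is $\cF_{s_{n+1}}$-measurable. Thus $T\wedge s$ is $\cF_s$-measurable for $s\ge s_1$ and for $s\in[s_{n+1},s_n]$, which covers all $s>c$. For $s\le c$, the clock $T\wedge s$ is a.s.\ constant because $\cH_c(S)$ is trivial.

\emph{Step 3: Definition of $\tilde W$.} Let $\tilde W$ be the path obtained from $B$ by replacing the bridge $\beta_{I_n}$ by $\beta'_{I_n}$ for every $n>N$. We show that $\tilde W$ is a Brownian motion independent of $T$.

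Fix $m\ge0$ and set $\cC_m=\sigma(C_n:\,n>m)$. The event $\{N=m\}$ belongs to $\cC_m$. On this event, $T$ and the cells $I_n$, $n>m$, are $\cC_m$-measurable. Attach to each block its bridges $\beta_I$ and their copies $\beta_I'$. Conditionally on $\cC_m$, the path $\xi$ and the individual blocks are still independent. The path $\xi$ and the blocks $n\le m$ have their unconditional laws, whereas a block $n>m$ has its conditional law given $C_n$. By Lemma~\ref{le:checksum}, replacing the bridge in any one cell of such a block restores the unconditional law of its vector of bridges. This applies to the cell $I_n$, which is fixed by the conditioning.

Consequently, on $\{N=m\}$, the conditional law of $\tilde W$ given $\cC_m$ is the Wiener measure. Summing over $m$ yields the claim.

\emph{Step 4: Conclusion.} For $n>N$, property (b) gives
\[
  T\wedge s_n=\Phi_n(V_{n+1},V_{n+2},\dots)=\Phi_n(V^0_{n+1},V^0_{n+2},\dots).
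\]
Hence $I_n$ is disjoint from $R(T)$. The paths $\tilde W$ and $B$ agree outside the cells $I_n$, $n>N$, and thus on $[0,c]\cup R(T)\cup[c+\eps,\infty)$. In particular, $(T,B_T)=(T,\tilde W_T)$, and the latter pair has the law of $(S,W_S)$.
\end{proof}

\begin{remark}\label{rk:product}
As $\eps\to0$, the uniform distance between $B$ and $\tilde W$ tends to zero in probability, since it is bounded by the sum of their oscillations on $[c,c+\eps]$. Thus the independent coupling of $B$ and $S$ is a weak limit of natural time changes, all of which produce the same law of $(T,B_T)$.
\end{remark}

\subsection{Proof of Proposition~\ref{pr:innovations}}

The argument follows the idea of Vershik's lacunary theorem \cite{Vershik}. Fix a Borel injection $\iota:\A\to[0,1]$, set $s_0=\infty$, and write $\mu_n$ for the law of $S\wedge s_n$. We construct by induction the times $s_n$ and Borel maps $f_n:\A\times[0,1]\to\A$ such that, for $\mu_n$-a.e.\ $z$,
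\begin{equation}\label{eq:sampler}
\begin{gathered}
  f_n(z,\cdot)\text{ maps the Lebesgue measure to}\\
  \text{the conditional law of }S\wedge s_{n-1}\text{ given }S\wedge s_n=z.
\end{gathered}
\end{equation}
To start, take any $s_1\in(c,c+\eps)$ and any $f_1$ satisfying \eqref{eq:sampler}.

Suppose that $s_1,\dots,s_n$ and $f_1,\dots,f_n$ have been chosen. For $v\in[0,1]^n$, set
\[
  F_n(z,v)=f_1\big(f_2(\cdots f_n(z,v_n)\cdots,v_2),v_1\big).
\]
The Borel $\sigma$-field of $\A$ is generated by an increasing sequence of finite partitions. By martingale convergence, there are thus a Borel map $\pi_n$ from $\A$ to a finite subset of $\N$ and a Borel function $g_n$ with values in $[0,1]$ such that
\begin{equation}\label{eq:finiteApprox}
  \iint\big|\iota(F_n(z,v))-g_n(\pi_n(z),v)\big|\,\mu_n(dz)\,dv\le 2^{-n}.
\end{equation}
Let $q_n$ be the quantile function of $\pi_n(S\wedge s_n)$. For $r\in(c,s_n)$, let $q_{n,r}(z,\cdot)$ be its conditional quantile function given $S\wedge r=z$. Since $\cH_c(S)$ is trivial, reverse martingale convergence shows that the finitely many conditional probabilities converge to the unconditional ones as $r\downarrow c$. Therefore
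\begin{equation}\label{eq:quantile}
  E\int_0^1\1_{\{q_{n,r}(S\wedge r,v)\ne q_n(v)\}}\,dv\le2^{-n}
\end{equation}
when $r$ is close enough to $c$.

Moreover, $\gamma(S)=c$ means that the open set $\R_+\setminus R(S)$ a.s.\ meets $(c,s_n)$. For $r$ close enough to $c$, it thus meets $(r,s_n)$ with probability at least $1-2^{-n-1}$. We choose $s_{n+1}=r<c+1/n$ with both properties. We then take $k_n$ so large that, with probability at least $1-2^{-n}$, some cell of block $n$ is disjoint from $R(S)$.

Finally, we choose $f_{n+1}$ satisfying \eqref{eq:sampler} and
\begin{equation}\label{eq:samplerQuantile}
  \pi_n(f_{n+1}(z,v))=q_{n,s_{n+1}}(z,v)\quad\text{for a.e.\ }(z,v).
\end{equation}
To do this, consider the interval of those $v$ for which the right-hand side equals $i$. We rescale it to $[0,1]$ and use it to sample from the conditional law in \eqref{eq:sampler}, further conditioned on $\pi_n=i$. This completes the induction.

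For each $n$, consider independent variables $Z_n\sim\mu_n$ and $V_1,\dots,V_n$, the latter being uniform, and define $Z_{j-1}=f_j(Z_j,V_j)$ for $j=n,\dots,1$. By \eqref{eq:sampler}, the laws of $(Z_0,\dots,Z_n,V_1,\dots,V_n)$ are consistent in $n$. Kolmogorov's extension theorem provides infinite sequences $(Z_n)$ and $(V_n)$ with these marginals. The $V_n$ are independent and uniform, $Z_0$ has the law of $S$, and $Z_n=Z_0\wedge s_n$ a.s. Furthermore,
\begin{equation}\label{eq:innovIndep}
  (Z_n,V_{n+1},V_{n+2},\dots)\ \text{ is independent of }\ (V_1,\dots,V_n),
\end{equation}
because $Z_n$ is a function of $(Z_m,V_{n+1},\dots,V_m)$ for every $m>n$.

Combining \eqref{eq:finiteApprox}--\eqref{eq:samplerQuantile}, we have
\[
  E\big|\iota(Z_0)-g_n\big(q_n(V_{n+1}),V_1,\dots,V_n\big)\big|\le2^{-n+1}.
\]
Thus $Z_0=\Phi_0(V)$ a.s.\ for a Borel map $\Phi_0$, which gives (a) and (c). Then $Z_n$ is also a function of $V$, and (b) follows from \eqref{eq:innovIndep} and Lemma~\ref{le:drop}.\qed

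\subsection{Proof of Corollary~\ref{co:subordinator}}

(i) If $\Pi=0$, then $S$ is deterministic. Suppose that $\Pi$ is infinite. The jump times of $S$ accumulate at zero, so that $\gamma(S)=0$. Moreover, $S_t>0$ for all $t>0$, so that the stopping times $\zeta_r=\inf\{t:S_t\ge r\}$ decrease to zero as $r\downarrow0$. Since $S\wedge r$ is determined by $S_{\cdot\wedge\zeta_r}$, Blumenthal's zero-one law shows that $\cH_0(S)$ is trivial. Theorem~\ref{th:independent} applies in both cases.

Let now $0<\Pi(0,\infty)<\infty$, so that the first jump time $J$ of $S$ is exponentially distributed. If $b>0$, then $\gamma(S)=bJ$ is not constant. If $b=0$, then $\gamma(S)=0$ and $J=\inf\{t:S_t>0\}$ is $\cH_0(S)$-measurable. Condition (ii) of Theorem~\ref{th:independent} fails in either case.

(ii) Sufficiency follows from (i). Suppose for contradiction that $0<\Pi(0,\infty)<\infty$ and that $T$ is a natural embedding of $W_S$. Let $J$ now denote the first jump time of $X=B_T$. The law of $X$ tells us that $J$ is exponential and that, before $J$, the process $X$ is a Brownian motion independent of $J$, run at speed $b$.

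We first show that every jump of $T$ is a jump of $X$. For rational $r>0$, the time
\[
  g_r=\sup\big(\{0\}\cup\{T_q:\,q\in\Q_+,\ T_q<r\}\big)
\]
is $\cF_r$-measurable. As points are polar for $d\ge2$, the path $B$ a.s.\ does not visit $B_{g_r}$ after time $r$. If $T_{t-}<r<T_t$, then $g_r=T_{t-}$ and hence $X_t\ne X_{t-}$. It follows that $T$ is continuous on $[0,J)$.

Next, we identify $T$ on this interval. For a continuous path, count the successive displacements of Euclidean length $2^{-k}$ completed by time $s$. For $B$, their durations are i.i.d.\ with mean $4^{-k}/d$ and variance of order $16^{-k}$. By Chebyshev's inequality and the Borel--Cantelli lemma, $4^{-k}/d$ times the count converges to $s$, a.s.\ for all $s$. The count is invariant under continuous, nondecreasing reparametrizations. Comparing $X$ on $[0,t]$ with $B$ on $[0,T_t]$, we obtain $T_t=bt$ for all $t<J$. Clearly $T$ jumps at $J$.

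If $b=0$, then $\{J>t\}=\{T_t=0\}$ belongs to the trivial $\sigma$-field $\cF_0$, a contradiction. If $b>0$, then $\{bJ\ge s\}=\{\gamma(T)\ge s\}$ belongs to $\cF_s$. On this event, $B_r=X_{r/b}$ for all $r<s$. By the description of $X$ above, the event is therefore independent of $\cF_s$, hence trivial. This is again a contradiction.\qed

\section{Approximation of Mixed Embeddings}\label{se:approximation}

In this section $d=1$, and $X$ is a L\'evy process. Let $\cM$ be the set of laws of $(B,T)$, where $T$ is a mixed embedding of $X$. We may assume that $\cM\ne\emptyset$.

Consider the Hilbert space $H=L^2(\R_+,e^{-t}dt)$ and the map $h:\A\to H$ given by $h(a)_t=e^{-a_t}$. As clocks are monotone, $h$ is a homeomorphism onto its image. We measure the amount of randomization in a law $P$ on $C\times\A$ by
\[
  v(P)=\inf_g E^P\big\|h(T)-g(B)\big\|^2,
\]
where $g$ ranges over the bounded continuous maps $C\to H$. The functional $v$ is weakly upper semicontinuous, being an infimum of continuous ones. If $v(P)=0$, then $T$ is $P$-a.s.\ a function of $B$.

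\begin{proposition}\label{pr:almostNatural}
For every $P\in\cM$ there are $P_n\in\cM$ such that $P_n\to P$ weakly and $v(P_n)\to0$.
\end{proposition}

Let us first see how this implies the density theorem.

\begin{proof}[Proof of Theorem~\ref{th:dense}]
The weak closure $\overline\cM$ of $\cM$ is a Polish space. Under any $P\in\overline\cM$, the first coordinate $B$ is a Brownian motion. Property \eqref{eq:causal} also holds under $P$, because $a\mapsto a\wedge s$ is continuous and independence is preserved by weak limits.

Furthermore, $B_T$ has the law of $X$ under $P$. Indeed, for $t>0$ the map $(\omega,a)\mapsto\omega_{a_t}$ is continuous at every pair for which $a$ is continuous at $t$. For all but countably many $t$, this holds $P$-a.s. The finite-dimensional distributions of $B_T$ and $X$ thus agree on a dense set of times, and then everywhere by right-continuity.

The map $a\mapsto a_0$ is upper semicontinuous on $\A$. Therefore the sets
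\[
  O_k=\big\{P\in\overline\cM:\ v(P)+E^P[1\wedge T_0]<1/k\big\},\qquad k\ge1,
\]
are open in $\overline\cM$. They are dense by Proposition~\ref{pr:almostNatural}, and then so is their intersection by Baire's theorem.

Let $P\in\bigcap_kO_k$. Then $T_0=0$ and $T$ is a function of $B$, $P$-a.s. In particular, $T\wedge s$ is a function of $(B_{\cdot\wedge s},\theta_sB)$. By \eqref{eq:causal} and Lemma~\ref{le:drop}, it is a function of $B_{\cdot\wedge s}$. Hence $T$ is a natural embedding of $X$.
\end{proof}

For the proposition, we run the given embedding for a very short time. We then let $B$ perform a small loop, which is invisible in $B_T$, and restart the embedding with the loop in the role of $U$.

\begin{proof}[Proof of Proposition~\ref{pr:almostNatural}]
Let $P$ be the law of $(B,T)$, where $T=\Psi(B,U)$ for a Borel map $\Psi$, and let $\G$ be the filtration in Definition~\ref{de:timeChange}(ii). Denote the standard normal distribution function by $\mathsf N$. Given $\delta,\eta>0$, define
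\[
  \sigma=T_\delta,\qquad \sigma'=\inf\{s\ge\sigma+\eta:\,B_s=B_\sigma\},
\]
\[
  U'=\mathsf N\big((B_{\sigma+\eta}-B_\sigma)/\sqrt\eta\big),\qquad B'=\theta_{\sigma'}B.
\]
The stopping time $\sigma'$ is finite by recurrence. The variable $U'$ is uniform, independent of $\cG_\sigma$ and $\cG_{\sigma'}$-measurable. By the strong Markov property, $(B',U')$ is thus independent of $\cG_\sigma$ and has the law of $(B,U)$. Set $T'=\Psi(B',U')$ and
\[
  \hat T_t=\begin{cases}T_t,&t<\delta,\\ \sigma'+T'_{t-\delta},&t\ge\delta.\end{cases}
\]
Each $T'_t$ is a stopping time of $(\cG_{\sigma'+s})_{s\ge0}$, so each $\hat T_t$ is a stopping time of $\G$. For $t\ge\delta$ we have
\[
  B_{\hat T_t}=B_{T_\delta}+B'_{T'_{t-\delta}},
\]
where $B'_{T'}$ is a copy of $X$ independent of $(B_{T_t})_{t\le\delta}$. As $X$ is a L\'evy process, $\hat T$ is a mixed embedding of $X$.

We now choose the parameters and indicate them by an index $n$. Let $\eta_n\to0$ and set $U_n=\mathsf N(B_{\eta_n}/\sqrt{\eta_n})$, which is a continuous function of $B$. Recall that $T_\delta\to T_0=0$ as $\delta\to0$. We can therefore take $\delta_n\to0$ so fast that $U_n'-U_n\to0$ in probability. By scaling, $(\sigma'_n-\sigma_n)/\eta_n$ has a fixed law. Hence $\sigma'_n\to0$, and then $B'_n\to B$ in $C$, both in probability.

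Next, we have
\[
  \big\|h(\hat T^n)-h(T'^{\,n})\big\|\le\sqrt{\delta_n}+\sigma_n'
  +\Big(\int_{\delta_n}^\infty\big|e^{-T'^{\,n}_{t-\delta_n}}-e^{-T'^{\,n}_t}\big|^2e^{-t}\,dt\Big)^{1/2}.
\]
Since $T'^{\,n}$ has the law of $T$ for all $n$, the right-hand side tends to zero in probability. As $(B_n',T'^{\,n})$ has law $P$, the laws $P_n\in\cM$ of $(B,\hat T^n)$ converge weakly to $P$.

Finally, let $\kappa>0$. As $h(T)$ is a bounded Borel function of $(B,U)$, there is a bounded continuous map $g:C\times[0,1]\to H$ with $E\|h(T)-g(B,U)\|^2<\kappa$. By equality in law,
\[
  E\big\|h(T'^{\,n})-g(B_n',U_n')\big\|^2<\kappa\qquad\text{for all }n.
\]
The pairs $(B_n',U_n')$ have a fixed law, and their distance to $(B,U_n)$ tends to zero in probability. By tightness and the continuity of $g$, it follows that $g(B_n',U_n')-g(B,U_n)\to0$ in probability. Bounded convergence now yields
\[
  \limsup_n v(P_n)\le\limsup_nE\big\|h(\hat T^n)-g(B,U_n)\big\|^2\le\kappa,
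\]
and $\kappa$ was arbitrary.
\end{proof}

\section{Symmetric L\'evy Processes}\label{se:symmetric}

We keep $d=1$. It is easy to embed a L\'evy process once its small jumps have been removed. The difficulty is that inserting small jumps shifts the starting points of all later stopping rules, and the resulting time changes need not converge. We avoid this by using a rule that is \emph{monotone in its starting time}. For $a>0$ and $s\ge0$, let
\[
  \rho_a(s)=\inf\Big\{r\ge s:\ \max_{[s,r]}B-\min_{[s,r]}B\ge a\Big\}.
\]
These times are a.s.\ finite, simultaneously for all $a$ and $s$. The range of $B$ over an interval increases with the interval, so that
\begin{equation}\label{eq:monotone}
  s\le\rho_a(s)\le\rho_a(s')\qquad\text{for }s\le s'.
\end{equation}
The following law is classical; see, e.g., \cite{Vallois}. We recall the short computation.

\begin{lemma}\label{le:range}
Let $\rho=\rho_a(0)$. Then $B_\rho$ has law $\lambda_a(dx)=a^{-2}|x|\1_{\{|x|<a\}}\,dx$, and $E[\rho]=a^2/2$.
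\end{lemma}

\begin{proof}
Let $M$ be the running maximum of $B$. For $x\in(0,a)$, the event $\{M_\rho\ge x\}$ a.s.\ coincides with the event that $B$ hits $x$ before $x-a$. Hence $M_\rho$ is uniform on $(0,a)$. Let $\varphi$ be continuously differentiable. By It\^o's formula, $\int_0^M\varphi(x)\,dx-\varphi(M)(M-B)$ is a bounded martingale on $[0,\rho]$. As $M_\rho-B_\rho=a\1_{\{B_\rho<0\}}$, we obtain
\[
  a\,E\big[\varphi(B_\rho+a)\1_{\{B_\rho<0\}}\big]=\int_0^a\varphi(x)\,\frac{a-x}{a}\,dx.
\]
This gives the density on $(-a,0)$, and the rest follows by symmetry. Finally, $E[\rho]=E[B_\rho^2]=a^2/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:symmetric}]
By Theorem~\ref{th:dense}, it suffices to construct a mixed embedding.

\emph{Step 1: The process $Y$.} Let $\nu$ be its L\'evy measure. Let $\ell$ be the right-continuous version of the nonincreasing function $x\mapsto x^{-1}f(x)\1_{\{x<x_0\}}$, and define the measure $m(da)=-a^2\,d\ell(a)$ on $(0,x_0]$. It is finite away from zero. Fubini's theorem gives
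\[
  \nu=\int\lambda_a\,m(da),\qquad\int\frac{a^2}{2}\,m(da)=\int x^2\,\nu(dx)<\infty.
\]
We use $U$ to generate a Poisson point process of pairs $(t,a)$ with intensity $dt\,m(da)$. For $n\ge1$, define a clock $T^n$ as follows. It starts at zero and increases at rate $b$ between the times of the points with $a>1/n$. At such a point $(t,a)$, it jumps to
\[
  T^n_t=\rho_a(T^n_{t-}).
\]
Each $T^n$ is a mixed time change. By the strong Markov property and Lemma~\ref{le:range}, $B_{T^n}$ is a symmetric L\'evy process with Gaussian coefficient $b$ and L\'evy measure $\int_{\{a>1/n\}}\lambda_a\,m(da)$, and
\[
  E[T^n_t]=t\Big(b+\int_{\{a>1/n\}}\frac{a^2}{2}\,m(da)\Big).
\]

Passing from $T^n$ to $T^{n+1}$ inserts additional maps $\rho_a$ into a finite composition of translations and such maps. By \eqref{eq:monotone}, we have $T^n\le T^{n+1}$. The limit $T^\infty$ consists of stopping times, and $E[T^\infty_t]=t\,(b+\int x^2\,d\nu)$ is finite and continuous in $t$. Therefore $T_t:=T^\infty_{t+}$ is a mixed time change satisfying $T_t=T^\infty_t$ a.s.\ for each $t$; in particular, $T_0=0$. Since $B_{T^n_t}\to B_{T_t}$ a.s.\ and the characteristic exponents of $B_{T^n}$ converge to that of $Y$, we conclude that $T$ embeds $Y$. Write $T=\Psi(B,U)$.

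\emph{Step 2: Adding a compound Poisson process.} We now use the initial randomization to generate the jump times $0=t_0<t_1<t_2<\cdots$ and the jump sizes $z_1,z_2,\dots$ of the compound Poisson process, as well as independent uniform variables $U_0,U_1,\dots$. Starting with $\sigma_0=0$, define recursively
\[
  \hat T_t=\sigma_i+\Psi(\theta_{\sigma_i}B,U_i)_{t-t_i},\qquad t_i\le t<t_{i+1},
\]
\[
  \sigma_i'=\sigma_i+\Psi(\theta_{\sigma_i}B,U_i)_{t_{i+1}-t_i},\qquad
  \sigma_{i+1}=\inf\{s\ge\sigma_i':\,B_s=B_{\sigma_i'}+z_{i+1}\}.
\]
These are finite stopping times of the enlarged filtration. Conditionally on $(t_i,z_i)_{i\ge1}$, the process $B_{\hat T}$ evolves like independent copies of $Y$ on the intervals $[t_i,t_{i+1})$, and it is shifted by $z_i$ at time $t_i$. Thus $\hat T$ is a mixed embedding of the sum.
\end{proof}

\section{Counterexamples}\label{se:counterex}

The first example concerns the condition in Theorem~\ref{th:independent}. It shows that the obstruction found in \cite{BNS} for an atom at the origin persists for clocks, and that a further one arises when there are no gaps.

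\begin{example}\label{ex:gaps}
(i) Let $S_t=\zeta+t$ for a random variable $\zeta\ge0$. If $\zeta>0$ a.s., then $\gamma(S)=0$. Moreover, $\cH_0(S)$ is trivial, because $S\wedge r$ is constant on $\{\zeta>r\}$ and $P\{\zeta>r\}\to1$. Thus $(S,W_S)$ can be replicated exactly, whatever the law of $\zeta$. If $0<P\{\zeta=0\}<1$, then $\gamma(S)$ takes both values $0$ and $\infty$, and replication is impossible.

(ii) Let $S$ be continuous and unbounded with $S_0=0$, as in a stochastic volatility model with independent variance. Then $\gamma(S)=\infty$. Hence $(S,W_S)$ can be replicated only if $S$ is deterministic, even when $\cH_0(S)$ is trivial.
\end{example}

The proof of Theorem~\ref{th:dense} used loops of $B$ that start at a stopping time, and the restriction to $d=1$ cannot be removed.

\begin{example}\label{ex:dimension}
Let $S_t=t+N_t$, where $N$ is a Poisson process, and let $X=W_S$. In every dimension, $X$ has a mixed embedding, obtained by generating $S$ from $U$. For $d\ge2$ it has no natural embedding by Corollary~\ref{co:subordinator}(ii), so that the conclusion of Theorem~\ref{th:dense} fails.

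For $d=1$, a natural embedding exists by Theorem~\ref{th:symmetric}. However, Corollary~\ref{co:subordinator}(i) shows that $(T,B_T)$ cannot have the law of $(S,W_S)$. Thus the approximation in Theorem~\ref{th:dense} cannot in general preserve the joint law of the clock and the process.
\end{example}

Finally, we compare with \cite{VW}, where a time change is called regenerative if, for every $t$, the pair $(T_{t+\cdot}-T_t,\,\theta_{T_t}B)$ is independent of $\cG_{T_t}$ and has the law of $(T,B)$.

\begin{example}\label{ex:regenerative}
Let $d=1$ and let $S$ be a subordinator with positive drift and infinite L\'evy measure. Corollary~\ref{co:subordinator} provides a natural time change $T$ such that $(T,B_T)$ is a bivariate L\'evy process, and $B_T$ has both jumps and a Brownian component. By \cite[Theorem~3.2]{VW}, no regenerative natural time change embeds this process. The obstruction of \cite{VW} therefore comes from regeneration relative to the Brownian filtration. Stationarity and independence of the increments of $(T,B_T)$ can be achieved without any external randomness.
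\end{example}

\end{document}
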